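\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}
\usepackage{fullpage,amssymb,amsmath,dsfont}
\numberwithin{equation}{section}

\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Ord}{{\rm ord}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Aff}{{\rm Aff}}
\newcommand{\RH}{{\rm RH}}
\newcommand{\GRH}{{\rm GRH}^*}
\newcommand{\Nm}{{\rm N}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\p}{\mathfrak p}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\begin{document}

\title{The classification of extreme Chebyshev biases\\ and the Riemann hypothesis}
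\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fiorilli and Jouve, and then Hayani, found embeddings of finite groups $G\subset G^+$ which force one Frobenius class of $G$ to stay ahead of another from some point on, in every tower of number fields with these Galois groups. We prove, under the generalized Riemann hypothesis and with no linear independence assumption, that this happens exactly when two group theoretic invariants introduced by Hayani satisfy $\gamma<2\iota$. Conversely, we prove that this classification implies the Riemann hypothesis for every non-trivial Hecke character of finite order over every number field. More generally, each zero-free half-plane is equivalent to an explicit part of the classification. From the recently announced half-plane $\Re s>7/8$ we deduce extreme biases lying beyond the reach of algebraic cancellation.
\end{abstract}

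\maketitle

\section{Introduction and statement of results}

\subsection{Background on extreme biases}\label{subsec:background}

Chebyshev's assertion that the primes $3 \bmod 4$ prevail over the primes $1\bmod 4$ has two classical readings. If each prime carries an exponential weight, it is equivalent to the Riemann hypothesis for the non-trivial character modulo $4$, by work of Hardy--Littlewood and Landau \cite{HL,Lan}. If the primes are simply counted, it is false, since Littlewood \cite{Lit} showed that the lead changes infinitely often. Knapowski and Tur\'an \cite{KT} asked whether the lead changes infinitely often between any two invertible residue classes. This is open even under the generalized Riemann hypothesis. Rubinstein and Sarnak \cite{RS} obtained it by assuming also that the non-negative ordinates of the zeros are linearly independent over $\Q$. Ng \cite{Ng} carried their method over to number fields, and Martin and Ng \cite{MN} weakened the independence assumption.

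Over a base field that is not normal over $\Q$, the lead need not change. Let $L/K/k$ be a tower of number fields with $L/k$ Galois, and put $G^+=\Gal(L/k)$ and $G=\Gal(L/K)$. For distinct conjugacy classes $C_1,C_2$ of $G$, set
\[
t=\frac{|G|}{|C_1|}\mathds 1_{C_1}-\frac{|G|}{|C_2|}\mathds 1_{C_2}\,,\qquad
\pi(x;L/K;t)=\sum_{\Nm\p\leq x}t(\varphi_\p)\,.
\]
Here $\varphi_\p$ is the Frobenius class of the prime $\p$ of $K$. We omit the finitely many $\p$ lying above a prime of $k$ that ramifies in $L$. The extension $L/K$ has an \emph{extreme Chebyshev bias} towards $C_1$ (resp. $C_2$) if $\pi(x;L/K;t)$ is positive (resp. negative) for all large $x$.

Fiorilli and Jouve \cite{FJ} proved that there is such a bias when $C_1$ and $C_2$ merge in $G^+$ but have different numbers of square roots in $G$. Hayani \cite{Hay} obtained many more examples from higher roots. In both papers the bias depends on the groups alone, which suggests the following terminology.

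\begin{defi}
A \emph{type} is a quadruple $(G^+,G,C_1,C_2)$, where $G\subset G^+$ are finite groups and $C_1\ne C_2$ are conjugacy classes of $G$. A \emph{realization} is a Galois extension of number fields $L/k$ with an identification $\Gal(L/k)\simeq G^+$; we then put $K=L^G$. The type \emph{forces an extreme bias} if, in all its realizations, $L/K$ has an extreme Chebyshev bias towards one and the same class.
\end{defi}

The problem of classifying the group structures behind extreme biases was raised in \cite[\S2]{FJ}, and it is question b) of \cite{Hay}. The relevant invariants were isolated in \cite{Hay2}. Let $f_\ell$ be the $\ell$-th power map of $G$, let $r_\ell(C)$ be the number of $\ell$-th roots in $G$ of an element of $C$, and write $g^+=\Ind_G^{G^+}g$. With $\min\emptyset=\infty$, set
\[
\iota=\min\{\ell\text{ square-free}\colon (t\circ f_\ell)^+\ne0\}\,,\qquad
\gamma=\min\{\ell\text{ square-free}\colon r_\ell(C_1)\ne r_\ell(C_2)\}\,.
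\]
The mean value of $(t\circ f_\ell)^+$ is $r_\ell(C_1)-r_\ell(C_2)$, so $\gamma\geq\max(\iota,2)$. The asymptotic formula
\begin{equation}\label{eq:asymp}
\pi(x;L/K;t)\sim\mu(\gamma)\bigl(r_\gamma(C_1)-r_\gamma(C_2)\bigr)\frac{x^{1/\gamma}}{\log x}
\end{equation}
holds unconditionally if $\iota=\gamma<\infty$ \cite{Hay}, and under the generalized Riemann hypothesis if $\gamma<2\iota$ \cite{Hay2}. When $k=\Q$, $\iota<\infty$ and $\gamma\geq2\iota$, it is shown in \cite{Hay2} that the lead changes infinitely often, assuming the Riemann hypothesis, Artin's conjecture and linear independence. Two questions remain.
\begin{enumerate}
\item[\bf a)] Can the types that force an extreme bias be determined without linear independence?
\item[\bf b)] Is the Riemann hypothesis needed to determine them?
\end{enumerate}
We show that both answers are positive.

\subsection{Statement of the main results}

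For $\frac12\leq\theta<1$, consider the statement
\begin{center}
$\RH(\theta)$: \emph{for every number field and each of its non-trivial Hecke characters $\eta$\\ of finite order, $L(s,\eta)\ne0$ when $\Re s>\theta$.}
\end{center}
We write $\GRH$ for $\RH(\frac12)$. This is the generalized Riemann hypothesis with only Riemann's function $\zeta(s)$ left out. Indeed, by Lemma~\ref{lem:artin}, the Riemann hypothesis for all Dedekind zeta functions amounts to $\GRH$ together with the Riemann hypothesis for $\zeta(s)$.

\begin{thm}\label{thm:main}
The following assertions are equivalent.
\begin{enumerate}
\item $\GRH$ holds.
\item The types that force an extreme bias are exactly those with $\gamma<2\iota$.
\end{enumerate}
\end{thm}

Assertion (2) is purely qualitative. It concerns the eventual sign of unweighted counts of prime ideals, and involves no error term and no uniformity in the field. Theorem~\ref{thm:main} is thus an unweighted counterpart of the Hardy--Littlewood--Landau criterion. It also shows that the Cayley embedding used in \cite{Hay} already detects every possible group $G$.

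\begin{cor}\label{cor:groups}
Assume $\GRH$. A finite group $G$ occurs in a type $(G^+,G,C_1,C_2)$ that forces an extreme bias if and only if, for some square-free $\ell$, it has two elements of the same order with different numbers of $\ell$-th roots.
\end{cor}

Theorem~\ref{thm:main} is deduced from the two more precise statements below.

\subsubsection{Extreme biases and zero-free half-planes}

The ratio $\iota/\gamma$ measures how much of the Riemann hypothesis the classification requires.

\begin{thm}\label{thm:halfplane}
Let $\frac12\leq\theta<1$. Then $\RH(\theta)$ holds if and only if every type with $\gamma<\infty$ and $\iota>\theta\gamma$ forces an extreme bias. To deduce $\RH(\theta)$, it is enough to know this when $G$ is metabelian and $G^+$ is the product of a symmetric group and a group of prime order.
\end{thm}

The ``only if'' part is the argument of \cite{FJ,Hay,Hay2}. The converse is the main point, and has two steps. We first construct two races with the same main term and opposite error terms, so that permanent leads in both bound the error. This error involves Artin $L$-functions of an auxiliary $\mathfrak S_m$-extension, whose zeros might cancel the zero that we want to exclude. We then remove the auxiliary extension by averaging over polynomials of degree $m$.

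\subsubsection{Sign changes without linear independence}

Given a realization, let $\widetilde L$ be the Galois closure of $L$ over $\Q$. If $\iota<\infty$, we call the realization \emph{non-degenerate} when $(t\circ f_\iota)^+$ remains non-zero after inflation to $\Gal(\widetilde L/k)$ and induction to $\Gal(\widetilde L/\Q)$. This is automatic if $k=\Q$, and every type with $\iota<\infty$ has such a realization (Lemma~\ref{lem:nondeg}). If a prime $q$ is unramified in $\widetilde L$, then $L(\sqrt q)/k(\sqrt q)$ realizes the same type. Below, ``almost all'' refers to relative density among the primes $q\equiv1\bmod4$.

\begin{thm}\label{thm:sign}
Let $L/k$ be a non-degenerate realization of a type with $\iota<\infty$ and $\gamma\geq2\iota$.
\begin{enumerate}
\item Assume $\GRH$. For almost all primes $q\equiv1\bmod 4$, the function $\pi(x;L(\sqrt q)/K(\sqrt q);t)$ takes each sign on a set of positive lower logarithmic density.
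\item Suppose that $\iota=1$. Unconditionally, for almost all primes $q\equiv1\bmod4$, either this function takes each sign for arbitrarily large $x$, or the Dedekind zeta function of $\widetilde L(\sqrt q)$ has a zero in $(\frac12,1)$.
\end{enumerate}
\end{thm}

We assume nothing about Artin's conjecture, multiplicities of zeros, or vanishing at $s=\frac12$. The proof moves a sign change from small $x$ to large $x$ by almost periodicity, a principle due to Littlewood \cite{Lit} and Ingham \cite{Ing} and applied to prime races by Kaczorowski \cite{Kac}. The base change supplies the initial sign change. The theorem does not decide whether the lead changes in $L/K$ itself, so the question of Knapowski and Tur\'an remains open.

\subsubsection{Extreme biases with $\iota<\gamma$}

The unconditional biases of \cite{FJ,Hay,Hay2} all have $\iota=\gamma$. To go further we quote the main theorem of the recent preprint \cite{OAI}: \emph{Dirichlet $L$-functions, and Hecke $L$-functions of finite order over $\Q(\sqrt{-3})$, have no zero with $\Re s>7/8$}. It is used only in the next statement.

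\begin{thm}\label{thm:example}
Let $L/\Q$ be a realization of a type with $\gamma<\infty$ and $\iota>\frac78\gamma$, where $L$ is an abelian extension of $\Q(\sqrt{-3})$. Then \eqref{eq:asymp} holds. There is such a realization with $G$ abelian, $\iota=17$ and $\gamma=19$.
\end{thm}

Liu \cite{Liu} has announced $\RH(\theta)$ for some $\theta<1$. By Theorem~\ref{thm:halfplane}, any result of this kind is equivalent to the corresponding range of the classification.

\section{Induction and prime ideal counting functions}

\subsection{Class functions of mean zero}

Let $M/k$ be a Galois extension with group $\Gamma$, and let $D_M$ be the absolute value of the discriminant of $M$. For a class function $g$ on $\Gamma$, put
\[
Z(s;g)=-\sum_{\chi\in{\rm Irr}(\Gamma)}\langle g,\chi\rangle\frac{L'}{L}(s,\chi)=\sum_{n\geq2}\frac{\Lambda_g(n)}{n^s}\,,\qquad
\Lambda_g(n)=\sum_{\Nm\p^j=n}g(\varphi_\p^j)\log\Nm\p\,,
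\]
with the usual average over inertia at ramified primes. Define
\begin{gather*}
\psi(y;g)=\sum_{n\leq y}\Lambda_g(n)\,,\qquad \Pi(y;g)=\sum_{2\leq n\leq y}\frac{\Lambda_g(n)}{\log n}\,,\\
S(y;g)=\sum_{n\leq y}\Lambda_g(n)\Bigl(1-\frac ny\Bigr)=\frac1y\int_0^y\psi(w;g)\,\mathrm dw\,.
\end{gather*}
These functions are unchanged when $g$ is inflated or induced. We have
\begin{equation}\label{eq:mellin}
S(y;g)=\frac1{2\pi i}\int_{(2)}\frac{Z(s;g)\,y^s}{s(s+1)}\,\mathrm ds\,,\qquad
\frac{Z(s;g)}{s(s+1)}=\int_1^\infty\frac{S(y;g)}{y^{s+1}}\,\mathrm dy\quad(\Re s>1)\,.
\end{equation}
The following well-known variant of Artin's induction theorem lets us avoid Artin's conjecture.

\begin{lem}\label{lem:artin}
If $\langle g,1\rangle=0$, then $g=\sum_jc_j\Ind_{\Gamma_j}^\Gamma\eta_j$, where the $c_j$ are complex numbers and each $\eta_j$ is a non-trivial character of a cyclic subgroup $\Gamma_j$.
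\end{lem}

\begin{proof}
By Frobenius reciprocity, a class function orthogonal to all these induced characters is constant on every cyclic subgroup. Hence it is constant.
\end{proof}

We view $\eta_j$ as a Hecke character of $M^{\Gamma_j}$. For $0<\Re\rho<1$, put $\nu(\rho)=\sum_jc_j\,\Ord_{s=\rho}L(s,\eta_j)$. The poles of $Z(s;g)$ in $\Re s>0$ are simple, lie in the critical strip, and have residues $-\nu(\rho)$. In particular, $\RH(\theta)$ implies that $Z(s;g)$ is holomorphic in $\Re s>\theta$. The functional equations give $\nu(\rho)=\nu(1-\overline\rho)$.

\begin{lem}\label{lem:analytic}
Let $\langle g,1\rangle=0$ and $\frac12\leq\theta<\sigma<1$. Assume that $Z(s;g)$ is holomorphic in $\Re s>\theta$. For $y\geq2$ the following hold.
\begin{enumerate}
\item Both $\psi(y;g)$ and $\Pi(y;g)$ are $O(y^\theta\log^2y)$.
\item With constants depending only on $\Gamma,g,[k:\Q],\theta$ and $\sigma$,
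\[
Z(s;g)\ll\log\bigl(D_M(|s|+2)\bigr)\quad(\sigma\leq\Re s\leq2)\,,\qquad S(y;g)\ll y^\sigma\log(2D_M)\,.
\]
\item If $\theta=\frac12$, then $\nu$ is supported on the critical line, and
\[
\Pi(y;g)=\frac{\psi(y;g)}{\log y}+O\Bigl(\frac{\sqrt y}{\log^2y}\Bigr)\,,\qquad\int_y^{2y}|\psi(w;g)|^2\,\mathrm dw\ll y^2\,.
\]
\end{enumerate}
\end{lem}

\begin{proof}
By the conductor-discriminant formula, each $L(s,\eta_j)$ has conductor at most $D_M$. Let $\frac12\leq\Re s\leq2$ and $\mathcal L=\log(D_M(|s|+2))$. Summing \cite[Lemmas 5.4 and 5.6]{LO} over $j$ gives
\[
\sum_{|\Im(\rho-s)|\leq1}|\nu(\rho)|\ll\mathcal L\,,\qquad
Z(s;g)=-\sum_{|\Im(\rho-s)|\leq1}\frac{\nu(\rho)}{s-\rho}+O(\mathcal L)\,.
\]
By assumption $\nu(\rho)=0$ for $\Re\rho>\theta$. This proves the first bound in (2), and the second follows by moving the contour in \eqref{eq:mellin} to $\Re s=\sigma$.

In the same way, summing the truncated explicit formulas for the $L(s,\eta_j)$ gives an explicit formula for $\psi(y;g)$ in which $\rho$ has weight $\nu(\rho)$. The classical deductions then apply. They give (1), and when $\theta=\frac12$ they give $S(y;g)\ll\sqrt y$ and Cram\'er's mean square bound (see \cite[\S13.1]{MV}). Finally,
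\[
\Pi(y;g)-\frac{\psi(y;g)}{\log y}=\int_2^y\frac{\psi(w;g)}{w\log^2w}\,\mathrm dw\,,
\]
and we integrate by parts using $wS(w;g)\ll w^{3/2}$.
\end{proof}

\subsection{The expansion of a race}

The next proposition is essentially contained in \cite{Hay,Hay2}. We include the proof because we need a general abscissa $\theta$.

\begin{prop}\label{prop:expansion}
In any realization of a type, the following hold.
\begin{enumerate}
\item For each fixed integer $J\geq1$,
\begin{equation}\label{eq:expansion}
\pi(x;L/K;t)=\sum_{\ell\leq J}\frac{\mu(\ell)}\ell\,\Pi\bigl(x^{1/\ell};(t\circ f_\ell)^+\bigr)+O\bigl(x^{1/(J+1)}\bigr)\,.
\end{equation}
The term of index $\ell$ equals $\mu(\ell)\bigl(r_\ell(C_1)-r_\ell(C_2)+o(1)\bigr)x^{1/\ell}/\log x$.
\item If $\iota=\infty$, then $\pi(x;L/K;t)=0$ for all $x$.
\item Let $\frac12\leq\theta<1$, $\gamma<\infty$ and $\iota>\theta\gamma$. If $Z(s;(t\circ f_\ell)^+)$ is holomorphic in $\Re s>\theta$ for all square-free $\ell<\gamma$, then \eqref{eq:asymp} holds.
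\end{enumerate}
\end{prop}

\begin{proof}
With the same primes omitted on both sides, M\"obius inversion gives
\[
\pi(x;L/K;t)=\sum_{\ell\geq1}\frac{\mu(\ell)}\ell\sum_{\Nm\p^j\leq x^{1/\ell}}\frac{(t\circ f_\ell)(\varphi_\p^j)}j\,.
\]
Invariance under induction holds separately above each prime of $k$. So the inner sum vanishes when $(t\circ f_\ell)^+=0$, which proves (2). In general it is $\Pi(x^{1/\ell};(t\circ f_\ell)^+)+O(\log x)$. It is also $O(x^{1/\ell})$, and it is empty when $2^\ell>x$. This proves \eqref{eq:expansion}, and the rest of (1) is Chebotarev's theorem.

For (3), take $J=\gamma$. The terms with $\ell<\iota$ vanish. Those with $\iota\leq\ell<\gamma$ are $O(x^{\theta/\iota}\log^2x)$ by Lemma~\ref{lem:analytic}(1), and $\theta/\iota<1/\gamma$.
\end{proof}

\section{From extreme biases to zero-free half-planes}

This section is devoted to Theorem~\ref{thm:halfplane}. For an element $z$ of a finite group, let $\delta_z$ be the indicator function of its conjugacy class, normalized to have mean $1$. Inducing $\delta_z$ to a larger group gives the function $\delta_z$ of that group. Counting the pairs formed by a conjugate of $z$ and one of its $\ell$-th roots in a given class, we find
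\begin{equation}\label{eq:roots}
\delta_z\circ f_\ell=\sum_{u^\ell=z}\delta_u\,.
\end{equation}

\subsection{Two races with opposite error terms}

Fix distinct primes $n,p,d,v$ such that
\begin{equation}\label{eq:primes}
np<d<2np\,,\qquad v>d\,,\qquad v\equiv1\bmod np\,.
\end{equation}
For $j\mid np$, let $U_j\subset\F_v^\times$ be the subgroup of order $j$. Let $\Aff_j$ be the group of maps $X\mapsto\lambda X+c$ of $\F_v$ with $\lambda\in U_j$. We write $\lambda(\cdot)$ for the slope of such a map, and $a$ for the translation by $1$. Consider the metabelian group
\[
G=\Aff_{np}\times\Aff_n\times\Aff_{np}\times\Aff_n\times H\,,\qquad H=\Z/d\Z\times\Z/d^2\Z\,.
\]
The factor $H$ is borrowed from \cite{Hay}. Its elements $b_0=(1,0)$ and $b_1=(0,d)$ both have order $d$, and they have respectively $0$ and $d^2$ $d$-th roots. Let $m=|G|$, and embed $G$ in
\[
G^+=\mathfrak S_m\times U_n\,,
\]
using left translation in the first factor and, in the second, the homomorphism
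\[
\phi(g_1,g_2,g_3,g_4,b)=\lambda(g_1)^p\lambda(g_4)\,.
\]
We define two types by the functions
\[
t_+=\delta_{(1,1,a,a,b_0)}-\delta_{(a,a,1,1,b_1)}\,,\qquad
t_-=\delta_{(a,a,1,1,b_0)}-\delta_{(1,1,a,a,b_1)}\,.
\]
For $j\mid m$, let $\Delta_j$ be the function $\delta$ attached to a product of $m/j$ disjoint $j$-cycles in $\mathfrak S_m$. Then $\delta_z^+=\Delta_{\Ord(z)}\otimes\delta_{\phi(z)}$ for $z\in G$. Finally, let $h_0=\delta_1-1$ be the sum of the non-trivial characters of $U_n$, and put
\[
h=\Delta_{dvnp}\otimes h_0=\frac1n\sum_{\alpha\in U_n}\Delta_{dvnp}\otimes(\delta_1-\delta_\alpha)\,.
\]

\begin{lem}\label{lem:mirror}
Let $\ell<d$ be square-free. Then $(t_\pm\circ f_\ell)^+=0$ if $\ell\ne np$, while
\[
(t_\pm\circ f_{np})^+=\pm\kappa h\,,\qquad\kappa=n(p-1)(v^2-v)\,.
\]
Both types have $\iota=np$, $\gamma=d$ and $\mu(d)(r_d(C_1)-r_d(C_2))=d^2$.
\end{lem}

\begin{proof}
The integer $\ell$ is coprime to $dv$. An affine map of slope $\lambda\ne1$ has a fixed point, and has the same order as $\lambda$. Hence $a$ has a unique $\ell$-th root, which is a translation of order $v$. Moreover, if $\lambda^\ell=1$, the number $w(\lambda)$ of maps of slope $\lambda$ with trivial $\ell$-th power is $v$ for $\lambda\ne1$, and $1$ for $\lambda=1$. Each $b\in\{b_0,b_1\}$ has a unique $\ell$-th root, of order $d$.

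It follows that the $\ell$-th roots of $(1,1,a,a,b)$ are parametrized by the pairs in $\Aff_{np}\times\Aff_n$ with trivial $\ell$-th power. The same is true of $(a,a,1,1,b)$. A pair with slopes $(\lambda_1,\lambda_2)$ gives a root of order $dv\,\Ord(\lambda_1,\lambda_2)$. Its image under $\phi$ is $\lambda_1^p$ in the first case and $\lambda_2$ in the second. By \eqref{eq:roots},
\[
(t_\pm\circ f_\ell)^+=\pm\sum_{\substack{\lambda_1\in U_{np},\ \lambda_2\in U_n\\\lambda_1^\ell=\lambda_2^\ell=1}}w(\lambda_1)w(\lambda_2)\,\Delta_{dv\,\Ord(\lambda_1,\lambda_2)}\otimes\bigl(\delta_{\lambda_1^p}-\delta_{\lambda_2}\bigr)\,.
\]

Identify $\lambda_1$ with $(\alpha,\beta)=(\lambda_1^p,\lambda_1^n)\in U_n\times U_p$, and consider the involution that exchanges $\alpha$ and $\lambda_2$. It preserves the range of summation and $\Ord(\lambda_1,\lambda_2)$, and it changes the sign of $\delta_\alpha-\delta_{\lambda_2}$. It also preserves the weight $w(\lambda_1)w(\lambda_2)$, except when $\beta\ne1$ and exactly one of $\alpha,\lambda_2$ is non-trivial. All other terms therefore cancel.

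The exceptional terms occur only if $np\mid\ell$, which by \eqref{eq:primes} means $\ell=np$. They add up to
\[
(p-1)\sum_{\alpha\ne1}\Delta_{dvnp}\otimes\bigl(v(\delta_\alpha-\delta_1)+v^2(\delta_1-\delta_\alpha)\bigr)=\kappa h\,.
\]
Thus $\iota=np$. Since $h$ has mean zero, $\gamma\geq d$. The affine factors have order coprime to $d$, so $r_d(C_1)=0$ and $r_d(C_2)=d^2$ for both types.
\end{proof}

\begin{prop}\label{prop:mirror}
Assume that the two types above force an extreme bias. Then, for every Galois extension of number fields with group $\mathfrak S_m\times U_n$, the function $Z(s;h)$ is holomorphic in $\Re s>np/d$.
\end{prop}

\begin{proof}
We first identify the leading class. Embed $G^+$ in $\mathfrak S(G^+)$ by left translation, realize this symmetric group as $\Gal(L/\Q)$, and take $k=L^{G^+}$. The function $h$ has mean zero and is supported on elements of order $dvnp$. These are all conjugate in $\mathfrak S(G^+)$, so $h$ induces to zero and $Z(s;h)=0$. By Lemma~\ref{lem:mirror} and Proposition~\ref{prop:expansion}(3), both $\pi(x;L/K;t_+)$ and $\pi(x;L/K;t_-)$ are eventually positive in this realization. By assumption the same holds in every realization.

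In any realization, \eqref{eq:expansion} with $J=d-1$ reads
\[
\pi(x;L/K;t_\pm)=\pm\frac\kappa{np}\,\Pi\bigl(x^{1/(np)};h\bigr)+O\bigl(x^{1/d}\bigr)\,.
\]
As both sides are eventually positive for either sign, $\Pi(y;h)\ll y^{np/d}$. Hence the Dirichlet series $Z(s;h)$ converges for $\Re s>np/d$.
\end{proof}

We have no control on the point from which the two leads are permanent. The conclusion of the proposition does not depend on that point, and Lemma~\ref{lem:analytic}(2) turns it into a bound that is uniform in the field. This is what allows us to average.

\subsection{Proof of Theorem~\ref{thm:halfplane}}

If $\RH(\theta)$ holds, Proposition~\ref{prop:expansion}(3) gives \eqref{eq:asymp} in every realization of a type with $\gamma<\infty$ and $\iota>\theta\gamma$. Such a type therefore forces an extreme bias.

For the converse, let $F/k$ be a cyclic extension of number fields of prime degree $n$, and let $\theta<\sigma<1$. By the prime number theorem, there are primes $p\ne n$ and $d$ with
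\[
\theta<np/d<\sigma\,.
\]
Choose $v$ as in \eqref{eq:primes} and identify $\Gal(F/k)$ with $U_n$. The types of Lemma~\ref{lem:mirror} satisfy $\iota>\theta\gamma$, so Proposition~\ref{prop:mirror} applies. Implied constants below may depend on all these choices, but not on $y$ or $P$.

\smallskip
\emph{A family of realizations.} Take three primes greater than $m$ that split completely in $F$, and let $W$ be their product. Choose a monic $P_0\in\Z[X]$ of degree $m$ whose three reductions are square-free, with factorization patterns $(m)$, $(m-1,1)$ and $(2,1,\dots,1)$. For $y\geq2$, set
\[
\mathcal F_y=\Bigl\{P_0+W\sum_{0\leq i<m}c_iX^i\colon c_i\in\Z,\ 0\leq c_i<y^2\Bigr\}\,.
\]
The Galois group over $F$ of any $P\in\mathcal F_y$ contains an $m$-cycle, an $(m-1)$-cycle and a transposition, so it is $\mathfrak S_m$. The splitting field $L_P$ of $P$ over $F$ is therefore Galois over $k$, with group $\mathfrak S_m\times U_n$. Write $S_P(y;h)$ for the function $S(y;h)$ of $L_P/k$.

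The field $L_P$ has fixed degree and is ramified only at primes dividing $D_F\operatorname{disc}(P)$. Hence $\log D_{L_P}\ll\log y$ (see \cite[\S1]{Ser}). Proposition~\ref{prop:mirror} and Lemma~\ref{lem:analytic}(2) now give
\begin{equation}\label{eq:uniform}
S_P(y;h)\ll y^\sigma\log y\qquad(P\in\mathcal F_y)\,.
\end{equation}

\smallskip
\emph{Averaging.} Let $\p\nmid WD_F$ be a prime of $k$ of degree one, with $\Nm\p\leq y$. As $P$ ranges over $\mathcal F_y$, each monic polynomial of degree $m$ modulo $\p$ occurs with frequency $\Nm\p^{-m}(1+O(\Nm\p/y^2))$. A proportion $O(1/\Nm\p)$ of these polynomials are not square-free. The square-free ones whose factorization pattern is the cycle type of a class $C\subset\mathfrak S_m$ have proportion $|C|/m!+O(1/\Nm\p)$.

When $P$ is square-free modulo $\p$, the prime $\p$ is unramified in $L_P$, and the factorization pattern gives the first component of its Frobenius class. Since $\Delta_{dvnp}$ has mean $1$, the average of $h(\varphi_\p)$ over $\mathcal F_y$ is
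\[
h_0(\varphi_\p)+O(1/\Nm\p)\,,
\]
where the last Frobenius element is taken in $F/k$. The remaining prime ideals and all higher powers contribute $O(\sqrt y)$ to $S_P(y;h)$ and to $S(y;h_0)$. Thus, by \eqref{eq:uniform},
\[
S(y;h_0)=\frac1{|\mathcal F_y|}\sum_{P\in\mathcal F_y}S_P(y;h)+O(\sqrt y)\ll y^\sigma\log y\,.
\]

\smallskip
\emph{Conclusion.} By \eqref{eq:mellin}, $Z(s;h_0)$ is holomorphic in $\Re s>\sigma$. Up to sign, it is the logarithmic derivative of $\zeta_F/\zeta_k$. Letting $\sigma$ tend to $\theta$, we find that $\zeta_F/\zeta_k$ has no zero in $\Re s>\theta$.

Now let $\eta$ be a Hecke character of $k$ of order $j\geq2$, and let $F/k$ be its class field. This is a tower of cyclic extensions of prime degree, so
\[
\frac{\zeta_F(s)}{\zeta_k(s)}=\prod_{i=1}^{j-1}L(s,\eta^i)
\]
has no zero in $\Re s>\theta$. All the factors are entire, so $L(s,\eta)$ has no zero there either. \qed

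\section{Sign changes after a quadratic base change}

\subsection{An almost periodic function attached to each twist}

In this subsection and the next, we fix a Galois extension $M/\Q$ with group $\Gamma$, and a real class function $g\ne0$ on $\Gamma$ of mean zero. Implied constants may depend on $M$ and $g$. The letter $q$ denotes a prime $\equiv1\bmod4$ that is unramified in $M$, and $\chi_q$ is the Legendre symbol modulo $q$. On $\Gal(M(\sqrt q)/\Q)=\Gamma\times\{\pm1\}$, consider
\[
g_q=g\otimes(1+\chi_q)\,,\qquad\text{so that}\quad\Lambda_{g_q}(n)=\Lambda_g(n)\bigl(1+\chi_q(n)\bigr)\,.
\]
A star denotes composition with inversion, as in $g^*(z)=g(z^{-1})$.

We say that $q$ is \emph{regular} if $Z(s;g_q)$ is holomorphic in $\Re s>\frac12$. The weights $\nu_q(\rho)$ attached to $g_q$ are then supported on the critical line, and we set
\[
E_q(u)=-\sum_{\rho=\frac12+i\tau}\frac{\nu_q(\rho)}{\rho(\rho+1)}\,e^{i\tau u}\qquad(u\in\R)\,.
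\]
The series converges absolutely, so $E_q$ is bounded and uniformly almost periodic. It is real because $g$ is real.

\begin{lem}\label{lem:explicit}
Uniformly for regular $q$ and $y\geq2$,
\[
S(y;g_q)=\sqrt y\,E_q(\log y)-Z(1;g_q^*)+O\bigl(\log y+|g(1)|\log q\bigr)\,.
\]
Moreover $Z(s;g_q^*)$ is holomorphic in $\Re s>\frac12$.
\end{lem}

\begin{proof}
Write $g$ as in Lemma~\ref{lem:artin} and let $n_j=(\Gamma:\Gamma_j)$, so that $g(1)=\sum_jc_jn_j$. Twisting $L(s,\eta_j)$ by $\chi_q$ multiplies its conductor by $q^{n_j}$. It leaves the gamma factor unchanged, because $\chi_q$ is even. The functional equations therefore give
\[
Z(s;g_q)+Z(1-s;g_q^*)=g(1)\log q+R(s)\,,
\]
where $R$ does not depend on $q$. In the strip $-\frac12\leq\Re s<1$, the function $R$ is holomorphic apart from at most a simple pole at $0$, and $R(s)\ll\log(|s|+2)$ on $\Re s=-\frac12$. This implies the last assertion.

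Now move the contour in \eqref{eq:mellin} to $\Re s=-\frac12$, where $Z(1-s;g_q^*)$ is bounded uniformly in $q$. The poles on the critical line contribute $\sqrt y\,E_q(\log y)$. The residue at $0$ is $-Z(1;g_q^*)+g(1)\log q+O(\log y)$. The remaining integral is $O(1+|g(1)|\log q)$.
\end{proof}

When $g(1)=0$, the conductor has disappeared from the error term. We control the constant term by the classical device of approximating it with a short sum over primes.

\begin{lem}\label{lem:tight}
For $T\geq1$, the regular $q$ with $|Z(1;g_q^*)|>T$ have upper relative density $O(T^{-2})$.
\end{lem}

\begin{proof}
Let $q\leq Q$ be regular and put $Y=(\log Q)^4$. We have
\[
\sum_{n\leq Y}\frac{\Lambda_{g_q^*}(n)}n\Bigl(1-\frac nY\Bigr)=\frac1{2\pi i}\int_{(1)}\frac{Z(1+s;g_q^*)\,Y^s}{s(s+1)}\,\mathrm ds\,.
\]
Move the contour to $\Re s=-\frac14$. By Lemma~\ref{lem:analytic}(2), the right-hand side is $Z(1;g_q^*)+O(Y^{-1/4}\log Q)$. The series $\sum\Lambda_{g^*}(n)/n$ converges, by Chebotarev's theorem with its classical error term. Hence
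\[
Z(1;g_q^*)=\sum_{p\leq Y}b_p\chi_q(p)+O(1)\,,
\]
where the $b_p\ll(\log p)/p$ do not depend on $q$.

For distinct primes $p,p'\leq Y$, quadratic reciprocity and the Siegel--Walfisz theorem show that $\chi_q(pp')$ has mean $O(1/\log Q)$ over all our primes $q\leq Q$, regular or not. The mean square of the last sum is therefore
\[
\ll\sum_p\frac{\log^2p}{p^2}+\frac{\log^2Y}{\log Q}\ll1\,,
\]
and Markov's inequality completes the proof.
\end{proof}

\subsection{Oscillation for almost all twists}

\begin{prop}\label{prop:oscillation}
Assume that $Z(s;g)$ has no pole in the real interval $(\frac12,1)$, and let $B>0$. For all regular $q$ outside a set of relative density zero, the inequality $\psi(y;g_q)<-B\sqrt y$ holds on a set of positive lower logarithmic density.
\end{prop}

\begin{proof}
For regular $q$, put $\Phi_q(u)=e^{3u/2}(E_q(u)+B)$. By Lemma~\ref{lem:explicit},
\begin{equation}\label{eq:Phi}
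\Phi_q(\log y)=\int_0^y\Bigl(\psi(w;g_q)+\frac32B\sqrt w\Bigr)\mathrm dw+O_q(y\log y)\qquad(y\geq2)\,.
\end{equation}
Let $\mathcal E$ be the set of regular $q$ for which $\Phi_q$ is non-decreasing on $\R$.

\smallskip
\emph{Step 1: the conclusion holds for regular $q\notin\mathcal E$.} For such $q$ there is $\varepsilon>0$ for which the almost periodic function $e^{-3u/2}(\Phi_q(u+\varepsilon)-\Phi_q(u))$ takes a negative value. It is then less than some $-c<0$ on a relatively dense set of $u$. For large $u$ in this set and $y=e^u$, \eqref{eq:Phi} gives
\[
\int_y^{e^\varepsilon y}\Bigl(\psi(w;g_q)+\frac32B\sqrt w\Bigr)\mathrm dw\leq-\frac c2\,y^{3/2}\,.
\]
By Lemma~\ref{lem:analytic}(3) and the Cauchy--Schwarz inequality, the integrand is negative on a subset of $[y,e^\varepsilon y]$ of measure $\gg y$, with a constant independent of $u$. This is the required conclusion. It remains to prove that $\mathcal E$ has relative density zero.

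\smallskip
\emph{Step 2: if $g(1)\ne0$, then $\mathcal E$ is empty.} This is Littlewood's case, and constants in this step may depend on $q$. The Riemann--von Mangoldt formula for Hecke $L$-functions gives, for $T\geq1$,
\[
\sum_{0<\pm\tau\leq T}\nu_q(\tfrac12+i\tau)=\frac{g(1)}\pi\,T\log T+c'T+O(\log2T)\,,
\]
with the same $c'$ for both signs. For $|\tau|>1$ we have $-1/(\rho(\rho+1))=\tau^{-2}+O(|\tau|^{-3})$. Also, the derivative of $(e^{i\tau u}-1)/\tau^2$ with respect to $\tau$ is $O(|u|/\tau^2)$. For $0<|u|<\frac12$, partial summation therefore yields
\begin{align*}
E_q(u)-E_q(0)&=\sum_{|\tau|>1}\nu_q(\tfrac12+i\tau)\frac{e^{i\tau u}-1}{\tau^2}+O(|u|)\\
&=\frac{2g(1)}\pi\int_1^\infty\frac{\cos\tau u-1}{\tau^2}\log\tau\,\mathrm d\tau+O(|u|)=-g(1)\,|u|\log\frac1{|u|}+O(|u|)\,.
\end{align*}
Hence $\Phi_q$ has a strict local extremum at $0$, and $q\notin\mathcal E$.

\smallskip
\emph{Step 3: the case $g(1)=0$.} Let $q\in\mathcal E$. Since $\Phi_q(u)\to0$ as $u\to-\infty$, we have $E_q\geq-B$ on $\R$. If in addition $|Z(1;g_q^*)|\leq T$, then Lemma~\ref{lem:explicit} gives
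\begin{equation}\label{eq:ally}
S(y;g_q)\geq-B'\sqrt y\qquad\text{for all }y\geq2\,,
\end{equation}
where $B'$ depends on $B$ and $T$ but not on $q$.

Let $\xi$ be the completely multiplicative function whose values at primes are independent uniform random signs, and put
\[
S_\xi(y)=\sum_{n\leq y}\Lambda_g(n)\bigl(1+\xi(n)\bigr)\Bigl(1-\frac ny\Bigr)\,.
\]
For fixed $Y$, the vector $(\chi_q(p))_{p\leq Y}$ is equidistributed among sign vectors as $q$ varies. Restrict \eqref{eq:ally} to $y\leq Y$, and then let $Y\to\infty$. With Lemma~\ref{lem:tight}, this bounds the upper relative density of $\mathcal E$ by
\[
\mathbb P\bigl(S_\xi(y)\geq-B'\sqrt y\text{ for all }y\geq2\bigr)+O(T^{-2})\,.
\]
Since $T$ is arbitrary, it suffices to show that almost surely
\begin{equation}\label{eq:liminf}
\liminf_{y\to\infty}S_\xi(y)/\sqrt y=-\infty\,.
\end{equation}

First, $S(y;g)/\sqrt y$ is bounded above along some sequence $y_j\to\infty$. Otherwise it would tend to $+\infty$. Our hypothesis and Landau's theorem \cite[Lemma 15.1]{MV} would then make the second integral in \eqref{eq:mellin} converge for $s>\frac12$, with $(s-\frac12)Z(s;g)\to+\infty$ as $s$ decreases to $\frac12$. This is impossible, as the poles of $Z(s;g)$ are simple.

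Next,
\[
S_\xi(y)=S(y;g)+\sum_{p\leq y}\xi(p)\Lambda_g(p)\Bigl(1-\frac py\Bigr)+O(\sqrt y)\,.
\]
The terms of the sum over $p$ are independent, centered and $O(\log y)$. Since $g\ne0$, Chebotarev's theorem shows that its variance is $\asymp y\log y$. By the central limit theorem, the event $S_\xi(y_j)<-\sqrt{y_j}(\log y_j)^{1/4}$ has probability at least $\frac12+o(1)$. So with probability at least $\frac12$ it occurs for infinitely many $j$, and then \eqref{eq:liminf} holds. Changing finitely many $\xi(p)$ alters $S_\xi(y)$ by $O(\log y)$, so \eqref{eq:liminf} is a tail event. By Kolmogorov's zero-one law, it has probability $1$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:sign} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
Take $M=\widetilde L$, and let $g$ be the class function on $\Gal(M/\Q)$ obtained from $\mu(\iota)(t\circ f_\iota)^+$ by inflation and induction. It is non-zero by assumption, and it has mean zero because $\gamma>\iota$. The corresponding function for $L(\sqrt q)/k(\sqrt q)$ is $g_q$. Write
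\[
\pi_q(x)=\pi(x;L(\sqrt q)/K(\sqrt q);t)\,,\qquad y=x^{1/\iota}\,,\qquad b=\mu(2\iota)\bigl(r_{2\iota}(C_1)-r_{2\iota}(C_2)\bigr)\,.
\]

(1) Under $\GRH$, every $q$ is regular and $Z(s;g)$ has no pole in $(\frac12,1)$. Apply \eqref{eq:expansion} with $J=2\iota$. For square-free $\ell$ with $\iota<\ell<2\iota$, the function $(t\circ f_\ell)^+$ has mean zero, so its term is $O_q(x^{1/(2\ell)}\log^2x)$. Using Lemma~\ref{lem:analytic}(3) for the term $\ell=\iota$, we obtain for each fixed $q$
\begin{equation}\label{eq:race}
\pi_q(x)\log x=\psi(y;g_q)+(b+o(1))\sqrt y\qquad(x\to\infty)\,.
\end{equation}
The constant $b$ does not depend on $q$. We conclude by applying Proposition~\ref{prop:oscillation} to $g$ and to $-g$, with $B=|b|+1$.

(2) Let $\mathcal Q$ be the set of $q$ for which both alternatives fail. We may assume that it is not empty. Let $q\in\mathcal Q$. The Hecke $L$-functions attached to cyclic subgroups of $\Gal(M(\sqrt q)/\Q)$ are factors of $\zeta_{M(\sqrt q)}$, so they do not vanish in $(\frac12,1)$. By Lemma~\ref{lem:artin}, neither $Z(s;g)$ nor $Z(s;g_q)$ has a pole in this interval.

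Since $\pi_q$ is eventually non-negative or eventually non-positive, \eqref{eq:expansion} with $J=1$ shows that $\Pi(y;g_q)/\sqrt y$ is bounded on one side. The function $s\int_1^\infty\Pi(y;g_q)y^{-s-1}\mathrm dy$ is a primitive of $-Z(s;g_q)$, so it continues analytically along $(\frac12,\infty)$. By Landau's theorem it is holomorphic in $\Re s>\frac12$. Thus $q$ is regular.

As there is no integer strictly between $\iota=1$ and $2\iota$, formula \eqref{eq:race} now holds with no further hypothesis. Proposition~\ref{prop:oscillation}, applied to $\pm g$, shows that $\mathcal Q$ has relative density zero.
\end{proof}

\begin{lem}\label{lem:nondeg}
Every type with $\iota<\infty$ has a non-degenerate realization.
\end{lem}

\begin{proof}
Embedding $G^+$ in a symmetric group gives a realization $L_0/k_0$. Put $g=(t\circ f_\iota)^+$. Choose a prime $\p_0$ of $k_0$, unramified in $L_0$ and of prime norm $p_0$, with $g(\varphi_{\p_0})\ne0$. By weak approximation, there is a quadratic extension $k/k_0$ in which $\p_0$ splits, the other primes above $p_0$ are inert, and some prime unramified in $L_0$ ramifies.

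The last condition ensures that $L_0k/k$ realizes the type. For this extension, $\Lambda_g(p_0)=2g(\varphi_{\p_0})\log p_0\ne0$. Since $\Lambda_g$ is invariant under inflation and induction, the realization is non-degenerate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:halfplane} with $\theta=\frac12$, $\GRH$ holds if and only if all types with $\gamma<2\iota$ force an extreme bias. It remains to check that no other type does so under $\GRH$. If $\iota=\infty$, this follows from Proposition~\ref{prop:expansion}(2). If $\iota<\infty$ and $\gamma\geq2\iota$, then Lemma~\ref{lem:nondeg} and Theorem~\ref{thm:sign}(1) provide a realization in which the lead changes infinitely often.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
If a type forces an extreme bias, then $2\leq\gamma<2\iota$. Hence $\gamma$ is finite and $t^+=0$. The latter means that $C_1$ and $C_2$ merge in $G^+$, so their elements have the same order. Conversely, take two classes of elements of the same order with $\gamma<\infty$. By \cite[\S2.2]{Hay}, the Cayley embedding $G\subset\mathfrak S(G)$ gives $\iota=\gamma$, and this type forces an extreme bias.
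\end{proof}

\section{Examples over $\Q(\sqrt{-3})$: proof of Theorem~\ref{thm:example}}

Let $k_0=\Q(\sqrt{-3})$. In the situation of the theorem, $\Gal(L/k_0)$ is an abelian subgroup of index $2$ in $G^+$. Every non-trivial irreducible character of $G^+$ is therefore either a Dirichlet character or induced from a non-trivial Hecke character of $k_0$. By the theorem quoted from \cite{OAI}, $Z(s;g)$ is holomorphic in $\Re s>\frac78$ for every $g$ of mean zero. Proposition~\ref{prop:expansion}(3) gives \eqref{eq:asymp}.

For the existence statement, we take $(p,d)=(17,19)$ in the following construction. It uses the coordinate swap of \cite{Hay}.

\begin{prop}
Let $p<d$ be primes. There is a type with $G\simeq\Z/p^2d\Z\times\Z/p^2d^2\Z$, $\iota=p$ and $\gamma=d$, which has a realization $L/\Q$ with $L$ abelian over $k_0$.
\end{prop}

\begin{proof}
Let $A=\Z/p^2\Z\times\Z/p\Z\times\Z/d^2\Z$ and $G^+=(A\times A)\rtimes\Z/2\Z$, where $\Z/2\Z$ exchanges the two copies of $A$. The cyclic subgroups $V=\langle(1,0,d)\rangle$ and $V'=\langle(1,1,1)\rangle$ of $A$ have orders $p^2d$ and $p^2d^2$. Both contain $z=(p,0,d)$. Put
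\[
G=V\times V'\,,\qquad C_1=\{(z,0)\}\,,\qquad C_2=\{(0,z)\}\,.
\]

Let $\ell<d$ be square-free. If $p\nmid\ell$, each class has a single $\ell$-th root, and the two roots are exchanged by $\Z/2\Z$. Then $(t\circ f_\ell)^+=0$ by \eqref{eq:roots}. If $p\mid\ell$, each class has $p^2$ roots. On the other hand $r_d(C_1)=0$ and $r_d(C_2)=d^2$, so $\gamma=d$.

The sum of the middle coordinates of the two copies of $A$ defines a homomorphism $G^+\to\Z/p\Z$. It equals $0$ on the $p$-th roots of $(z,0)$ in $G$, and $1$ on those of $(0,z)$. Hence $(t\circ f_p)^+\ne0$, and $\iota=p$.

To realize this type, choose distinct primes $q_1,q_2\equiv1\bmod6p^2d^2$, and primes $\mathfrak q_1,\mathfrak q_2$ of $k_0$ above them. The ray class group modulo $\mathfrak q_1\mathfrak q_2$ is the quotient of $\F_{q_1}^\times\times\F_{q_2}^\times$ by the six units of $k_0$, so it maps onto $A$. Let $F/k_0$ be the corresponding extension, and let $\overline F$ be its complex conjugate. The extension $F\cap\overline F$ of $k_0$ is unramified, hence trivial. So $L=F\overline F$ has group $A\times A$ over $k_0$, and complex conjugation exchanges the two factors. Thus $\Gal(L/\Q)\simeq G^+$.
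\end{proof}

\begin{rk}
For $(p,d)=(17,19)$, the lead of $C_1$ over $C_2$ has order $x^{1/19}/\log x$. However, $(t\circ f_{17})^+$ takes both signs, so the race moves towards $C_2$ at $\gg x^{1/17}/\log x$ integers up to $x$. The lead thus survives through a power saving in a sum over primes, and not through an identity between class functions.
\end{rk}

\begin{thebibliography}{99}

\bibitem{FJ} D. Fiorilli and F. Jouve, \emph{Unconditional Chebyshev biases in number fields}, J. \'Ec. polytech. Math. \textbf{9} (2022), 671--679.

\bibitem{HL} G. H. Hardy and J. E. Littlewood, \emph{Contributions to the theory of the Riemann zeta-function and the theory of the distribution of primes}, Acta Math. \textbf{41} (1916), 119--196.

\bibitem{Hay} M. Hayani, \emph{On the influence of the Galois group structure on the Chebyshev bias in number fields}, arXiv:2404.06804.

\bibitem{Hay2} M. Hayani, \emph{On the role of higher roots in prime ideal races}, arXiv:2607.23150.

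\bibitem{Ing} A. E. Ingham, \emph{On two conjectures in the theory of numbers}, Amer. J. Math. \textbf{64} (1942), 313--319.

\bibitem{Kac} J. Kaczorowski, \emph{A contribution to the Shanks--R\'enyi race problem}, Quart. J. Math. Oxford (2) \textbf{44} (1993), 451--458.

\bibitem{KT} S. Knapowski and P. Tur\'an, \emph{Comparative prime-number theory. I}, Acta Math. Acad. Sci. Hungar. \textbf{13} (1962), 299--314.

\bibitem{LO} J. C. Lagarias and A. M. Odlyzko, \emph{Effective versions of the Chebotarev density theorem}, in: Algebraic Number Fields (Durham, 1975), Academic Press, 1977, 409--464.

\bibitem{Lan} E. Landau, \emph{\"Uber einige \"altere Vermutungen und Behauptungen in der Primzahltheorie}, Math. Z. \textbf{1} (1918), 1--24 and 213--219.

\bibitem{Lit} J. E. Littlewood, \emph{Sur la distribution des nombres premiers}, C. R. Acad. Sci. Paris \textbf{158} (1914), 1869--1872.

\bibitem{Liu} B. Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835.

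\bibitem{MN} G. Martin and N. Ng, \emph{Inclusive prime number races}, Trans. Amer. Math. Soc. \textbf{373} (2020), 3561--3607.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I. Classical Theory}, Cambridge University Press, 2007.

\bibitem{Ng} N. Ng, \emph{Limiting distributions and zeros of Artin $L$-functions}, Ph.D. thesis, University of British Columbia, 2000.

\bibitem{OAI} OpenAI, \emph{The Quasi-Riemann Hypothesis: A Zero-Free Half-Plane $\Re s>7/8$}, preprint, 30 September 2026, \texttt{github.com/openai/math}.

\bibitem{RS} M. Rubinstein and P. Sarnak, \emph{Chebyshev's bias}, Experiment. Math. \textbf{3} (1994), 173--197.

\bibitem{Ser} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{54} (1981), 123--201.

\end{thebibliography}

\end{document}
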